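\documentclass{article}
\usepackage[a4paper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Paths}{\mathcal{S}}

\title{A Short Proof for Differentially Private\\ Range Queries on Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A counting query on a graph asks for the sum of private edge attributes along a public shortest path. Deng, Gao, Upadhyay and Wang showed that all such queries on an undirected $n$-vertex graph can be answered with additive error $\Otilde(n^{1/3})$ under $\eps$-DP and $\Otilde(n^{1/4})$ under $(\eps,\delta)$-DP. Ashvinkumar, Bernstein, Deng, Gao and Wein later reached $\Otilde(n^{1/4})$ under $\eps$-DP by constructing low-sensitivity hopsets.

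We give one short proof of all three bounds. Cover the edges greedily by shortest paths, cut the new edges of each chosen path into $O(\sqrt n)$ equal blocks, and add Laplace noise to every block and every edge. This is $\eps$-DP and has error $O(n^{1/4}\log n/\eps)$. The proof uses no vertex sampling, recursion, tree mechanism, hopset or composition theorem. Cutting a second time lowers the error to $O(n^{1/4}\sqrt{\log n}/\eps)$.
\end{abstract}

\tableofcontents

\section{Introduction}

In range counting, each element of a ground set has a value, and a query asks for the total value in one of a prescribed family of subsets. Deng, Gao, Upadhyay and Wang~\cite{DGUW23} studied the private version in which the elements are the edges of a graph and the subsets are its shortest paths. A road network is a typical example: the map and the routes are known to everyone, while the traffic on each road is confidential.

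The optimal error for this problem is now known to be $n^{1/4}$ up to logarithmic factors~\cite{DGUW23,BDG24,ABD25}. The existing proofs of the upper bound all build a hierarchy of partial sums with logarithmically many levels. We show that one family of disjoint blocks is enough, and that its analysis takes two short counting arguments.

\subsection{Our Setting and Results}

The graph is undirected and has $n$ vertices. Its shortest paths are unique and public. Its edges carry private attributes, and two attribute vectors are neighbors if their $\ell_1$ distance is at most $1$. The \emph{error} of an algorithm is a bound that holds for all shortest paths simultaneously with probability at least $1-1/n$. The main theorems of~\cite{DGUW23} (Theorems 1 and 2 there) give efficient algorithms with the following guarantees:
\begin{itemize}
\item[(A)] $\eps$-DP with error $O(n^{1/3}\log^{5/6}n/\eps)$;
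\item[(B)] $(\eps,\delta)$-DP, for $\eps,\delta\in(0,1)$, with error $O(n^{1/4}\log^{5/4}n\,\log^{1/2}(1/\delta)/\eps)$.\footnote{As usual, $\log(1/\delta)$ is understood to be at least a positive constant. Some such convention is necessary. For fixed $\eps<1$ and $\delta=1-10/n$ the expression tends to $0$. But error below $1/2$ distinguishes two inputs that differ by $1$ on one edge of a shortest path, which forces the false inequality $1-1/n\le e^{\eps}/n+\delta$.}
\end{itemize}
Since an $\eps$-DP algorithm is $(\eps,\delta)$-DP for every $\delta$, both follow from the next statement.

\begin{result}[Informal version of Theorem~\ref{thm:main}]\label{res:main}
One layer of disjoint blocks gives an efficient $\eps$-DP algorithm for counting queries with error $O(n^{1/4}\log n/\eps)$.
\end{result}

A few more lines sharpen the logarithm.

\begin{result}[Informal version of Theorem~\ref{thm:sharp}]\label{res:sharp}
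Two layers give an efficient $\eps$-DP algorithm with error $O(n^{1/4}\sqrt{\log n}/\eps)$.
\end{result}

Bound (B) is the one displayed and derived in~\cite{DGUW23}. The text of their Theorem 2 also mentions the smaller factor $\log^{2/3}n\,\log^{1/4}(1/\delta)$, and Result~\ref{res:sharp} gives that version as well.

\subsection{Main Techniques}

We release a noisy sum for every single edge and for each of a family of disjoint \emph{blocks} of edges. Each edge is counted at most twice, so noise of scale $2/\eps$ suffices. A query is answered from the blocks that it contains, together with its remaining edges. The error is about the square root of the number of terms, so we want $\Otilde(\sqrt n)$ terms.

\paragraph{Choosing the block length.}
Repeatedly pick a shortest path with the most uncovered edges, and list those edges in order. A query meets each list in consecutive entries. Long blocks leave many single edges at the two ends of such a run, and short blocks make its middle expensive. With one block length $b$ on the first $t$ lists, the natural count is $tb+n/b+n/t$, which is never below $n^{2/3}$.

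Our idea is to give a list of $L$ edges the block length $\lceil L/k\rceil$, where $k\approx\sqrt n$. The lists longer than $k$ contain only $O(n)$ edges in total, so all the ends together cost $O(n/k)$. By the greedy choice, each block inside a query covers at least a $1/k$ fraction of what was still uncovered on that query. Hence a query contains only $O(k\log n)$ blocks.

\paragraph{Comparison with earlier proofs.}
The proof of (A) in~\cite{DGUW23} samples vertices and cuts the paths between them into canonical segments. The proof of (B) uses sampled shortest-path trees, Sealfon's recursive tree mechanism~\cite{Sea16}, Gaussian noise and strong composition.

The simplest earlier proof that we know, and the closest to ours, is due to Ashvinkumar, Bernstein, Deng, Gao and Wein~\cite{ABD25}. It gives $\Otilde(n^{1/4}/\eps)$ under $\eps$-DP through a hopset of sensitivity $O(\log n)$ and hop-diameter $O(\sqrt n\log n)$. They pick paths greedily by their number of uncovered vertices. They then split each path into the segments left free by earlier paths, shortcut every segment at all scales, and bound the number of ``shadows'' that fragment a query. We keep their greedy order, applied to edges, and need none of those three steps. A block is just a set of edges and may jump over edges covered earlier, so fragmentation is never tracked. Each list has a single scale, so there is no recursion.

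\begin{remark}
Like the theorems of~\cite{DGUW23}, ours are stated for undirected graphs. That paper also remarks that its tree-based algorithm extends to directed graphs, and that its algorithms can be implemented in $\Otilde(n^2)$ time. We do not reprove these side remarks, and we claim only polynomial running time.
\end{remark}

\subsection{Related Work}

\paragraph{Private range queries.}
Muthukrishnan and Nikolov~\cite{MN12} gave an $(\eps,\delta)$-DP mechanism for set systems with polynomial shatter function, and related private error to discrepancy. Bodwin et al.~\cite{BDG24} proved the $\widetilde\Omega(n^{1/4})$ lower bound for shortest paths. Their discrepancy upper bound uses a cover by about $\sqrt n$ paths, following Kogan and Parter~\cite{KP22}. When the edge lengths themselves are private~\cite{Sea16}, the problem is different; see~\cite{FLZ26} for recent progress.

\paragraph{Sources of the ingredients.}
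Perturbing both the edges and a family of disjoint edge sets is the template of the pure-DP algorithm in~\cite{DGUW23}. Lemma~\ref{lem:laplace} is the standard analysis of the Laplace mechanism~\cite{DMNS06}, used in a similar way in~\cite{DGUW23,ABD25}. Equal blocks on a single list appear in the two-level counter of Chan, Shi and Song~\cite{CSS11}. The edge count in Lemma~\ref{lem:ends} is the branching argument of Coppersmith and Elkin~\cite{CE06}, and Lemma~\ref{lem:middle} is the classical charging argument for greedy set cover~\cite{Joh74,Lov75,Chv79}. What we believe to be new is the choice of block length that lets these two arguments replace the hierarchy. Everything we use is proved below.

\section{Preliminaries}

\paragraph{Notation.}
Let $\mathcal G=(\mathcal V,\mathcal E)$ be an undirected graph with $n\ge2$ vertices and public edge lengths. As in~\cite{DGUW23}, shortest paths are unique, which can be arranged by perturbing the lengths. Let $\Paths$ be the set of shortest paths between distinct vertices, so that $|\Paths|\le\binom n2$. In set operations a path stands for its set of edges. Throughout,
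\[
k=\bigl\lceil\sqrt{2n}\,\bigr\rceil .
\]

\subsection{The Query and Privacy Models}

The private input is an attribute function $w:\mathcal E\to\mathbb R^{\ge0}$, which has no effect on $\Paths$. For $B\subseteq\mathcal E$ put $w(B)=\sum_{e\in B}w(e)$. The \emph{counting query} for $Q\in\Paths$ asks for $w(Q)$.

\begin{definition}[Differential privacy]
An algorithm $\mathcal A$ is $(\eps,\delta)$-DP if
$\Pr[\mathcal A(w)\in\mathcal C]\le e^\eps\Pr[\mathcal A(w')\in\mathcal C]+\delta$
for every measurable set $\mathcal C$ and all $w,w'$ with $\|w-w'\|_1\le1$. It is $\eps$-DP if this holds with $\delta=0$.
\end{definition}

We use only one property of shortest paths.

\begin{observation}[Consistency]\label{obs:consistent}
If $P,Q\in\Paths$ both visit $x$ and $y$, then they coincide between $x$ and $y$. In particular, the edges of $P\cap Q$ are consecutive on $P$.
\end{observation}
\begin{proof}
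Both portions are shortest paths between $x$ and $y$, so they are equal. For the second claim, take $x$ and $y$ to be the first and last vertices of $P$ that lie on $Q$, if there are any.
\end{proof}

\subsection{A Standard Tool}

The Laplace distribution $\Lap(\lambda)$ has density $e^{-|x|/\lambda}/(2\lambda)$.

\begin{lemma}[Laplace mechanism]\label{lem:laplace}
Let $\F$ be a public family of nonempty edge sets, with each edge in at most $d$ of them. Suppose that each $Q\in\Paths$ has a public partition $\F_Q$ into at most $K$ members of $\F$, where $K\ge2\ln n$. Draw independent $X_B\sim\Lap(d/\eps)$ for $B\in\F$, and release
\[
\fhat(Q)=\sum_{B\in\F_Q}\bigl(w(B)+X_B\bigr)\qquad(Q\in\Paths).
\]
This is $\eps$-DP, and with probability at least $1-1/n$ every answer is within $5d\sqrt{K\ln n}/\eps$ of $w(Q)$.
\end{lemma}
\begin{proof}
Put $\lambda=d/\eps$. Neighboring inputs satisfy $\sum_{B\in\F}|w(B)-w'(B)|\le d$. So the density of the vector $(w(B)+X_B)_{B\in\F}$ changes by a factor of at most $e^{d/\lambda}=e^\eps$. The output is a fixed function of this vector, and is therefore $\eps$-DP.

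The error $Z=\fhat(Q)-w(Q)$ is a sum of at most $K$ independent $\Lap(\lambda)$ variables. Take $t=\lambda^{-1}\sqrt{(\ln n)/K}$, so that $\lambda^2t^2\le1/2$. Then $\mathbb E\,e^{\pm tX_B}=(1-\lambda^2t^2)^{-1}\le e^{2\lambda^2t^2}$, and hence $\mathbb E\,e^{\pm tZ}\le n^2$. Markov's inequality gives
\[
\Pr\bigl[\,|Z|>5\lambda\sqrt{K\ln n}\,\bigr]\le 2n^2e^{-5\ln n}=2n^{-3}.
\]
Take a union bound over the at most $\binom n2$ paths.
\end{proof}

\section{An $\eps$-DP Algorithm with One Layer of Blocks}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a polynomial-time $\eps$-DP algorithm whose answers satisfy, for every $\mathcal G$ and $w$, with probability at least $1-1/n$,
\[
\max_{Q\in\Paths}|\fhat(Q)-w(Q)|\le\frac{10\sqrt{k(3+\ln n)\ln n}}{\eps}=O\left(\frac{n^{1/4}\log n}{\eps}\right).
\]
\end{theorem}

The algorithm rests on one operation on lists.

\begin{definition}[Blocks and runs]
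To \emph{cut} a list into blocks of length $b$ is to group its entries $b$ at a time from the front. Fewer than $b$ entries may remain at the end, and these belong to no block. A \emph{run} is a set of consecutive entries, possibly empty.
\end{definition}

\begin{observation}\label{obs:cut}
A run of $\ell$ entries is a disjoint union of at most $\ell/b$ consecutive blocks and at most $2(b-1)$ single entries.
\end{observation}
\begin{proof}
Take all the blocks inside the run. Every other entry of the run lies in a block that sticks out of the run, or in the remainder at the end of the list. Such a group contains the first or last entry of the run, and has at most $b-1$ entries in the run.
\end{proof}

\begin{tcolorbox}[colback=white,arc=0pt,boxrule=1pt]
\textbf{\textsc{Greedy-Blocks}: an $\eps$-DP algorithm for all counting queries}\\
\textbf{Input:} the graph $\mathcal G$, its shortest paths $\Paths$, attributes $w$, and $\eps>0$.
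\begin{enumerate}
\item \textbf{Cover.} Initially no edge is covered. In round $i=1,2,\dots$, pick a path $P_i\in\Paths$ with the most uncovered edges. Let $E_i$ list these edges in their order along $P_i$, and mark them covered. Stop when no path has an uncovered edge.
\item \textbf{Cut.} Cut each list $E_i$ into blocks of length $b_i=\lceil|E_i|/k\rceil$.
\item \textbf{Perturb.} Let $\F$ consist of all blocks and all single edges. Add independent $\Lap(2/\eps)$ noise to $w(B)$ for each $B\in\F$.
\item \textbf{Answer.} For $Q\in\Paths$, add up the noisy values of the blocks contained in $Q$ and of the remaining edges of $Q$.
\end{enumerate}
\end{tcolorbox}

\subsection{Proof of Theorem~\ref{thm:main}}

The first lemma pays for the single edges, and the second pays for the blocks.

\begin{lemma}\label{lem:ends}
$\sum_i(b_i-1)\le k$.
\end{lemma}
\begin{proof}
We first count the edges covered in rounds $i\le k$. Direct each $P_i$ from one end to the other, and let $e\in E_i$ have head $v$. Note that $i$ and $v$ determine $e$.
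\begin{itemize}
\item If $v$ lies on no earlier path, then $i$ is the first round to visit $v$, so $v$ alone determines $e$. There are at most $n$ such edges.
\item If $v$ lies on $P_j$ with $j<i$, then $v$ is the first vertex of $P_i$ on $P_j$. Otherwise Observation~\ref{obs:consistent} would put $e$ on $P_j$, and $e$ would already be covered. So the pair $(j,i)$ determines $e$, and there are at most $\binom k2$ such edges.
\end{itemize}
Thus $\sum_{i\le k}|E_i|\le n+\binom k2\le k^2$. The greedy rule gives $|E_1|\ge|E_2|\ge\cdots$, so every round $i>k$ has $|E_i|\le k$ and $b_i=1$. Therefore $\sum_i(b_i-1)\le\sum_{i\le k}|E_i|/k\le k$.
\end{proof}

\begin{lemma}\label{lem:middle}
The edges of any $Q\in\Paths$ can be numbered $e_1,e_2,\dots$ so that $e_j\in E_i$ implies $b_i\ge\lceil j/k\rceil$.
\end{lemma}
\begin{proof}
Number them from the last covered to the first, breaking ties arbitrarily. If $e_j\in E_i$, then $e_1,\dots,e_j$ were all uncovered when round $i$ began. Since $Q$ was a candidate in that round, $|E_i|\ge j$.
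\end{proof}

Now fix $Q\in\Paths$. The sets $Q\cap E_i$ partition $Q$, and by Observation~\ref{obs:consistent} each is a run in the list $E_i$. By Observation~\ref{obs:cut} and the two lemmas, the number of terms in the answer for $Q$ is at most
\[
2\sum_i(b_i-1)+\sum_i\frac{|Q\cap E_i|}{b_i}
\;\le\;2k+\sum_{j=1}^{|Q|}\frac kj
\;\le\;k(3+\ln n).
\]
The blocks are disjoint, so each edge lies in at most two members of $\F$. Neither $\F$ nor the choice of terms depends on $w$. Lemma~\ref{lem:laplace}, with $d=2$ and $K=k(3+\ln n)\ge2\ln n$, now gives both privacy and the error bound. No path is picked twice, so there are at most $\binom n2$ rounds and the algorithm runs in polynomial time. \qed

\section{A Sharper Bound with Two Layers}

Cutting once more replaces the harmonic series above by a convergent one.

\begin{theorem}\label{thm:sharp}
For every $\eps>0$ there is a polynomial-time $\eps$-DP algorithm whose answers satisfy, for every $\mathcal G$ and $w$, with probability at least $1-1/n$,
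\[
\max_{Q\in\Paths}|\fhat(Q)-w(Q)|\le\frac{15\sqrt{6k\ln n}}{\eps}=O\left(\frac{n^{1/4}\sqrt{\log n}}{\eps}\right).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:sharp}}

The blocks of $E_i$ themselves form a list. Cut it into \emph{superblocks} of $b_i$ blocks each, and add these to $\F$ as edge sets. Each edge now lies in at most three members of $\F$.

Apply Observation~\ref{obs:cut} to the run $Q\cap E_i$, and then to the run of blocks that it produces. This partitions $Q\cap E_i$ into at most $2(b_i-1)$ single edges, $2(b_i-1)$ blocks and $|Q\cap E_i|/b_i^2$ superblocks. By Lemmas~\ref{lem:ends} and~\ref{lem:middle}, the number of parts of $Q$ is at most
\[
4\sum_i(b_i-1)+\sum_i\frac{|Q\cap E_i|}{b_i^2}
\;\le\;4k+\sum_{j\ge1}\frac1{\lceil j/k\rceil^2}
\;=\;4k+\frac{\pi^2}{6}k\;<\;6k.
\]
Apply Lemma~\ref{lem:laplace} with $d=3$ and $K=6k\ge2\ln n$. \qed

\section{Conclusion and Future Work}

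A greedy cover cut into equal blocks gives both counting bounds of~\cite{DGUW23}, with pure privacy and smaller logarithmic factors. The exponent $1/4$ is optimal by~\cite{BDG24}, but we do not know whether the factor $\sqrt{\log n}$ in Theorem~\ref{thm:sharp} is needed. In a directed graph, two shortest paths can share many separate stretches in opposite orders, so Observation~\ref{obs:consistent} fails. It would be interesting to find an equally simple $\eps$-DP algorithm with error $\Otilde(n^{1/4})$ in that setting.

\end{document}
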